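\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mids}{\mathbf{mid}}
\newcommand{\cP}{\mathcal{P}}

\title{Dynamic Programming on Surfaces without Surface Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Ru\'e, Sau, and Thilikos proved that every connected packing-encodable problem
can be solved in
$\gamma^{O(k)}\cdot k^{O(\gamma)}\cdot\gamma^{O(\gamma)}\cdot n^{O(1)}$ steps on
$n$-vertex graphs of Euler genus $\gamma$ and branchwidth at most $k$. We give a
short and elementary proof, which improves the bound to
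$2^{O(k)}\cdot\gamma^{O(\gamma)}\cdot n^{O(1)}$. All it asks of the branch
decomposition is that each middle set be connected through the edges not yet
processed. This can be arranged in any graph, so the algorithm needs no
embedding. The surface appears only in the analysis, where slitting it along a
tree reduces the size of the tables to a count of words of parentheses.
\end{abstract}

\section{Introduction}

Branchwidth measures how well a graph can be cut recursively along small
separators. By Courcelle's theorem~\cite{Cou}, a large class of problems can be
solved in $f(k)\cdot n$ steps on $n$-vertex graphs of branchwidth $k$. The
function $f$ obtained in this way is far too large, and one would like to know
when it can be replaced by $2^{O(k)}$. For graphs on surfaces, Ru\'e, Sau, and
Thilikos~\cite{RST} gave a general answer. The purpose of this paper is to prove
their theorem in a simpler way.

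\paragraph{Dynamic programming.}
An algorithm on a branch decomposition keeps a table for each separator, or
\emph{middle set}. For problems such as \textsc{Steiner Tree} or \textsc{Cycle
Packing}, the table records which vertices of the middle set are connected by a
partial solution, and there may be $2^{\Theta(k\log k)}$ such patterns. Problems
of this kind are called \emph{connected packing-encodable}. Algebraic methods
give single-exponential algorithms for many of them in general
graphs~\cite{CNP,BCKN}, but not for all: for \textsc{Cycle Packing} this would
refute the Exponential Time Hypothesis~\cite{CNP}.

In planar graphs, the sphere cut decompositions of Seymour and Thomas~\cite{ST}
put each middle set on a closed curve, and Dorn \emph{et al.}~\cite{DPBF}
observed that only non-crossing patterns then occur. Dorn, Fomin, and
Thilikos~\cite{DFT} extended this to surfaces when the patterns are pairings.
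Arbitrary patterns are handled in~\cite{RST} by \emph{surface cut
decompositions}. The graph is split into polyhedral pieces, the carvingwidth of
their medial graphs is bounded, and bond carvings of these medial graphs are
turned into systems of curves. The patterns are then counted by singularity
analysis in a companion paper~\cite{RSTenum}.

Parts of this argument have since been simplified. Bonsma~\cite{Bon} showed that
it suffices to draw the two sides of each cut in disjoint connected regions. He
constructs such decompositions for graphs of bounded diameter, and bounds his
tables using the Bender--Canfield enumeration of rooted maps. Cohen-Addad and de
Mesmay~\cite{CM} avoid the polyhedral pieces, either through a theorem of
Inkmann~\cite{Ink} or by augmenting the graph. Most recently, Marx, Pilipczuk,
and W\k{e}grzycki~\cite{MPW} bounded the width of the medial graph of an
arbitrary embedding by means of meshes. Together with the bond carving theorem
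of~\cite{ST}, this gives their \emph{region decompositions}.

\paragraph{Our results.}
We prove that connected packing-encodable problems can be solved in
$2^{O(k)}\cdot\gamma^{O(\gamma)}\cdot n^{O(1)}$ steps on graphs of Euler genus
$\gamma$ and branchwidth at most $k$. This implies the running time
of~\cite{RST}, and removes the genus from the base of the exponential in $k$.
Apart from basic surface topology, we use only a standard approximation of
treewidth. No medial graph, carving, or enumeration theorem is needed.

\paragraph{Our techniques.}
All the works above make the decomposition follow the embedding. This is
difficult because the two sides of a cut may alternate many times around one
vertex. Our observation is that this alternation does not have to be controlled.
Suppose only that the middle set $S$ lies on a tree made of unprocessed edges.
Slitting the surface along that tree puts $S$ on a single circle. A vertex may
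appear on the circle several times, but there are fewer than $2|S|$ appearances
in total. Each pattern now becomes a system of disjoint arcs, and after at most
$\gamma$ of them are cut open, the others are nested like parentheses.

The individual tools have precedents. Decompositions with connected sides go
back to~\cite{ST}. They were obtained for branchwidth by Fomin, Fraigniaud, and
Thilikos~\cite{FFT}, and for treewidth by Fraigniaud and Nisse~\cite{FN}. We need
only a one-sided version, which we prove directly from a well-known property of
minimal triangulations, also proved here. Using the connectivity of the outside
to order the middle set is, for regions of the surface, Bonsma's
idea~\cite{Bon}. The choice of the arcs to cut is the tree-cotree
argument~\cite{Epp}, and passing from partitions to pairings by thickening is
classical for the disk.

\paragraph{Organization of the paper.}
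Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:problems} states
the results. We build the decomposition in Section~\ref{sec:anchored}, count
systems of arcs in Section~\ref{sec:topo}, and bound the tables in
Section~\ref{sec:tables}. Section~\ref{sec:concl} contains some final remarks.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs.}
Graphs are finite and simple. The input graph $G$ has $n$ vertices and at least
one edge, and need not be connected. For $C\subseteq V(G)$, we write $N(C)$ for
the set of vertices outside $C$ with a neighbor in $C$. For $F\subseteq E(G)$, we
write $\partial F$ for the set of vertices incident both with an edge in $F$ and
with an edge not in $F$. We say that $F$ \emph{links} a vertex set $Z$ if any two
vertices of $Z$ are joined by a path whose edges are in $F$.

\paragraph{Topological surfaces.}
We follow~\cite{MT}. Surfaces are compact and connected, orientable or not, and
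drawings are piecewise linear. A closed surface of Euler genus $\gamma$ has Euler
characteristic $\chi=2-\gamma$, and a surface with non-empty boundary has
$\chi\le1$. An \emph{arc} is a simple curve that meets the boundary exactly in
its two ends. Cutting along an arc replaces it by two copies, its \emph{sides},
and raises $\chi$ by one. We set $0^0=1$, and in asymptotic expressions we read
$\gamma$ and $k$ as being at least $2$.

\paragraph{Tree-like decompositions of graphs.}
A \emph{rooted branch decomposition} of $G$ splits $E(G)$ into two non-empty
parts, and continues recursively until only singletons remain. The process is
recorded by a rooted tree $T$ with one edge $e$ for each set $E_e$ that occurs.
Let $G_e$ be the graph formed by the edges in $E_e$, and let
$\mids(e)=\partial E_e$. The \emph{width} is $\max_e|\mids(e)|$, and the
\emph{branchwidth} of $G$ is the least possible width.

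A \emph{tree decomposition} of $G$ is a tree $Y$ with a \emph{bag}
$B_t\subseteq V(G)$ at each node $t$, such that each edge of $G$ has both ends in
some bag, and the nodes whose bags contain a given vertex form a non-empty
subtree. For adjacent nodes $s,t$, let $Y_{st}$ be the component of $Y-st$
containing $t$, and put
\[
S_{st}=B_s\cap B_t,\qquad V_{st}=\Big(\bigcup_{x\in V(Y_{st})}B_x\Big)\setminus B_s .
\]
The sets $V_{st},S_{st},V_{ts}$ partition $V(G)$, and no edge joins $V_{st}$ to
$V_{ts}$.

If $G$ has branchwidth at most $k$, where $k\ge2$, then it has a tree
decomposition with bags of size at most $3k/2$~\cite[(5.1)]{RS}. If $G$ has a
tree decomposition with bags of size at most $b$, then one with bags of size at
most $2b$ can be found in $2^{O(b)}\cdot n$ steps~\cite{Kor}. Together these give
the following starting point; any constant in place of $3$ would do.

\begin{proposition}[\cite{RS,Kor}]\label{prop:approx}
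Given a graph of branchwidth at most $k$, where $k\ge 2$, a tree decomposition
with bags of size at most $3k$ can be computed in $2^{O(k)}\cdot n^{O(1)}$ steps.
\end{proposition}

\section{Connected packing-encodable problems}\label{sec:problems}

Let $J$ be a graph and $S\subseteq V(J)$. For a subgraph $H$ of $J$, the
\emph{packing} $\cP_S(H)$ consists of the non-empty sets $S\cap V(C)$, where $C$
ranges over the components of $H$. Put
\[
\Psi_J(S)=\{\cP_S(H)\mid H\text{ is a subgraph of }J\}.
\]
As in~\cite{RST}, a problem is \emph{connected packing-encodable} if it is solved
by a dynamic programming algorithm on rooted branch decompositions whose table at
each edge $e$ has size at most
\begin{equation}\label{eq:table}
2^{O(|\mids(e)|)}\cdot|\Psi_{G_e}(\mids(e))|\cdot n^{O(1)} .
\end{equation}
It is understood, here as there, that a table is computed from those of its
children in time polynomial in the bounds~\eqref{eq:table} for the tables
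involved.

\begin{theorem}\label{thm:decomp}
Let $G$ have branchwidth at most $k$, where $k\ge2$, and be embeddable in a
surface of Euler genus $\gamma$. In $2^{O(k)}\cdot n^{O(1)}$ steps, and without
knowing an embedding, one can compute a rooted branch decomposition of $G$ of
width at most $3k$ in which every edge $e$ satisfies
\[
|\Psi_{G_e}(\mids(e))|\le 162^{|\mids(e)|}\cdot(2\gamma)^{\gamma}.
\]
\end{theorem}

Running the dynamic programming algorithm on this decomposition, which has
$O(|E(G)|)$ edges, gives the main result at once.

\begin{theorem}\label{thm:main}
On graphs of Euler genus at most $\gamma$ and branchwidth at most $k$, each
connected packing-encodable problem has a deterministic algorithm whose tables
have size $2^{O(k)}\cdot(2\gamma)^{\gamma}\cdot n^{O(1)}$ and which takes
$2^{O(k)}\cdot\gamma^{O(\gamma)}\cdot n^{O(1)}$ steps.
\end{theorem}

Both bounds are within the bound
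$\gamma^{O(k)}\cdot k^{O(\gamma)}\cdot\gamma^{O(\gamma)}\cdot n^{O(1)}$
of~\cite[Theorems~3.1 and~3.2]{RST}. The first of those two theorems, on table
sizes, is phrased for surface cut decompositions. We neither need nor construct
these, but Proposition~\ref{prop:scd} shows that our count yields the stated
table size on them as well.

\section{Anchored branch decompositions}\label{sec:anchored}

The results of this section hold for all graphs.

\begin{definition}
A set $F\subseteq E(G)$ is \emph{anchored} if $E(G)\setminus F$ links
$\partial F$. A rooted branch decomposition is \emph{anchored} if each of its
sets $E_e$ is anchored or is a singleton. A tree decomposition is \emph{tight}
if, for every ordered pair $(s,t)$ of adjacent nodes, $G[V_{st}]$ has a component
$C$ with $N(C)=S_{st}$.
\end{definition}

\begin{lemma}\label{lem:tight}
A tree decomposition can be made tight in polynomial time without increasing the
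maximum size of a bag.
\end{lemma}

\begin{proof}
We work in rounds. Each round begins by contracting edges of $Y$ for as long as
some bag is contained in an adjacent one, keeping the larger bag. This leaves at
most $n$ nodes. If the decomposition is now tight, we stop.

Otherwise, let $(s,t)$ violate the condition. Choose $v\in B_t\setminus B_s$, let
$C$ be the component of $G[V_{st}]$ containing $v$, and choose
$u\in S_{st}\setminus N(C)$. Replace $Y_{st}$ by two copies of itself, each
attached to $s$ through its copy of $t$. In the first copy each bag $B$ becomes
$B\cap(C\cup N(C))$, and in the second it becomes $B\setminus C$.

The result is a tree decomposition. An edge that lay in a bag of $Y_{st}$ now
lies in the first copy if it has an end in $C$, and in the second otherwise. A
vertex of $V_{st}$ occurs in exactly one copy, at the same nodes as before. A
vertex of $S_{st}$ is in $B_s$, and in each copy it occurs either nowhere or at
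the same nodes as before, which include $t$.

A round creates no new pair of vertices sharing a bag. It destroys the pair
$\{u,v\}\subseteq B_t$, since $v$ now occurs only in the first copy and $u$ does
not occur there. So there are at most $n^2$ rounds.
\end{proof}

\begin{lemma}\label{lem:anchored}
Given a tree decomposition with bags of size at most $w$, an anchored branch
decomposition of width at most $w$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Make the tree decomposition tight and root it at a node $r$. Put $F_r=E(G)$. For
a node $t$ with parent $s$, let $F_t$ be the set of edges with an end in
$V_{st}$, so that $\partial F_t\subseteq S_{st}$. Tightness at $(s,t)$ shows that
$F_t$ links $S_{st}$, and tightness at $(t,s)$ shows that $E(G)\setminus F_t$
does too. In particular, every $F_t$ is anchored.

The sets $F_c$, for the children $c$ of $t$, are disjoint subsets of $F_t$, and
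every other edge of $F_t$ has both ends in $B_t$. We partition $F_t$ into
\emph{pieces}, namely the non-empty sets $F_c$ and one singleton for each other
edge. Every piece $P$ links $\partial P$, and $\partial P\subseteq B_t$. Hence
every union of pieces also has its boundary in $B_t$.

We split the pieces off $F_t$ one at a time, keeping the remainder anchored. Let
the current remainder $R$ be anchored and consist of at least two pieces. If
$\partial R=\emptyset$, choose any piece $P\subseteq R$. Otherwise, take
$x\in\partial R$ and choose a piece $P\subseteq R$ containing an edge at $x$;
then $x\in\partial P$. Now $E(G)\setminus R$ links $\partial R$ and $P$ links
$\partial P$, and the two boundaries intersect unless $\partial R$ is empty.
Therefore $(E(G)\setminus R)\cup P$ links $\partial R\cup\partial P$, which
contains $\partial(R\setminus P)$. So $R\setminus P$ is anchored, and we split
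$R$ into $P$ and $R\setminus P$.

Doing this at every node, from the root down, splits $E(G)$ into singletons.
Every set that occurs is anchored or a singleton, and has its boundary in a bag.
\end{proof}

\section{A topological result}\label{sec:topo}

A perfect matching on a set of boundary points of a surface is \emph{drawable}
if its pairs can be joined by pairwise disjoint arcs.

\begin{lemma}\label{lem:arcs}
Let $\Sigma$ be a closed surface of Euler genus $\gamma$ with an open disk
removed. Then any $2m$ points on the boundary of $\Sigma$ have at most
$9^m\cdot(2\gamma)^\gamma$ drawable perfect matchings.
\end{lemma}

\begin{proof}
Orient the boundary circle, and fix a drawing of a matching. Choose a maximal set
of its arcs such that cutting along all of them leaves a connected surface
$\Sigma'$. Call these arcs and their ends \emph{special}. If there are $j$
special arcs, then $1\ge\chi(\Sigma')=1-\gamma+j$, so $j\le\gamma$.

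The boundary of $\Sigma'$ consists of the intervals into which the special points
divide the old circle, joined up by the sides of the special arcs. For each
special arc, with ends $p$ and $q$, record one bit: whether the side that starts
just before $p$ ends just before or just after $q$. The other side joins the two
remaining positions. Thus the special pairs and their bits determine which
non-special points lie on each boundary circle of $\Sigma'$, and in which cyclic
order. Read each circle as a linear sequence, choosing the starting point and the
direction by a fixed rule.

Let $\alpha$ be a non-special arc, $p$ one of its ends, and $Z$ the boundary
circle of $\Sigma'$ through $p$. By maximality, $\alpha$ separates $\Sigma'$, so
no path leads from one side of $\alpha$ to the other without meeting $\alpha$.
Since $Z\setminus\{p\}$ leads from one side to the other, it contains the second
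end $q$ of $\alpha$. Moreover, the two intervals of $Z\setminus\{p,q\}$ lie on
different sides, so no other arc joins them.

Consequently, each non-special pair lies within one sequence, and no two pairs
interleave. If we write an opening parenthesis at the first point of each such
pair and a closing one at the second, the pairs can be recovered by matching
parentheses.

The whole matching is therefore determined by one of three labels (special,
opening, closing) for each point, together with the pairing of the special points
and its bits. There are at most $3^{2m}$ labelings, and for each of them at most
$2^j\cdot1\cdot3\cdots(2j-1)=(2j)!/j!\le(2\gamma)^\gamma$ choices for the rest.
\end{proof}

\section{Bounding the size of the tables}\label{sec:tables}

Theorem~\ref{thm:decomp} will follow by applying the next lemma to each middle
set of an anchored branch decomposition.

\begin{lemma}\label{lem:count}
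Let $J$ be a graph and $Q$ a tree with no edge in common, and let
$S=V(J)\cap V(Q)$. If $J\cup Q$ embeds in a closed surface of Euler genus
$\gamma$, then $|\Psi_J(S)|\le162^{|S|}\cdot(2\gamma)^\gamma$.
\end{lemma}

\begin{proof}
We may assume that $|S|\ge2$ and, after pruning $Q$, that all leaves of $Q$ are
in $S$. The numbers $\deg_Q(v)-2$ sum to $-2$ over $V(Q)$ and are non-negative
outside $S$. Hence
\[
m:=\sum_{v\in S}\deg_Q(v)\le2|S|-2 .
\]
Slit the surface along $Q$. A tree has a disk neighborhood, so this opens a
single hole and leaves a surface $\Sigma$ as in Lemma~\ref{lem:arcs}. Each
$v\in S$ has $\deg_Q(v)$ \emph{copies} on the boundary of $\Sigma$, one for each
angle between consecutive edges of $Q$ at $v$. An edge of $J$ at $v$ now ends at
the copy in whose angle it lies, and the drawing of $J$ meets the boundary
nowhere else.

Let $H$ be a subgraph of $J$, and let $H'$ be the graph in $\Sigma$ that it
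becomes, with all $m$ copies included as vertices. The components of $H'$ induce
a partition $\pi(H)$ of the copies. We obtain $\cP_S(H)$ from $\pi(H)$ by
discarding the copies of the vertices in $S\setminus V(H)$, identifying the
copies of each remaining vertex, and merging the blocks that then intersect. So
$\cP_S(H)$ is determined by $\pi(H)$ and $S\cap V(H)$.

To count the partitions $\pi(H)$, fix two boundary points $p^-$ and $p^+$ just
before and just after each copy $p$. Take a spanning tree of each component of
$H'$ that contains a copy, and thicken these trees to pairwise disjoint disks.
Each disk meets the boundary of $\Sigma$ exactly in the intervals $[p^-,p^+]$
around its own copies, and the rest of its boundary consists of arcs. Together,
these arcs draw a perfect matching on the $2m$ points $p^{\pm}$. The matching
determines $\pi(H)$: following intervals and matched pairs alternately, we trace
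the boundary circle of each disk, and so list the copies in each block. By
Lemma~\ref{lem:arcs},
\[
|\Psi_J(S)|\le2^{|S|}\cdot9^{m}\cdot(2\gamma)^\gamma\le162^{|S|}\cdot(2\gamma)^\gamma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Proposition~\ref{prop:approx} and Lemma~\ref{lem:anchored} give an anchored
branch decomposition of width at most $3k$ within the stated time. Let $e$ be one
of its edges. The bound is trivial if $|\mids(e)|\le2$. Otherwise $E_e$ is not a
singleton, so it is anchored, and $\mids(e)$ lies on a tree $Q$ with edges in
$E(G)\setminus E_e$. Every vertex of $Q$ is incident with an edge outside $E_e$,
so $V(G_e)\cap V(Q)=\mids(e)$. Apply Lemma~\ref{lem:count} with $J=G_e$.
\end{proof}

This completes the proof of Theorems~\ref{thm:decomp} and~\ref{thm:main}.

\medskip

For comparison with~\cite{RST}, we finally bound the tables on a given surface
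cut decomposition. We use only the following property of such a decomposition,
as it is defined and constructed in~\cite[Section~7]{RST}. There is a set $A$ of
$O(\gamma)$ vertices such that, for each $e$, the set $S=\mids(e)\setminus A$
either has at most two elements or is covered by $O(\gamma)$ simple closed curves
that meet $G_e-A$, and one another, only in $S$.

\begin{proposition}\label{prop:scd}
In a surface cut decomposition of width $w$, every edge $e$ satisfies
$|\Psi_{G_e}(\mids(e))|\le\gamma^{O(w+\gamma)}$.
\end{proposition}

\begin{proof}
Put $J=G_e-A$. We first show that
$|\Psi_J(S)|\le2^{O(w)}\cdot\gamma^{O(\gamma)}$, which is trivial if $|S|\le2$.
Otherwise, regard the curves as cycles, inserting new vertices as needed, and
connect them by $O(\gamma)$ new edges, each drawn on a new handle. Let $Q$ be a
spanning tree of the resulting graph. Then $J\cup Q$ has Euler genus $O(\gamma)$,
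and Lemma~\ref{lem:count} applies.

Now order $A$. Given a subgraph $H$ of $G_e$, label each vertex of $\mids(e)$
with the first vertex of $A$ in its component of $H$, or with a blank if there is
none. These labels and $\cP_S(H-A)$ determine $\cP_{\mids(e)}(H)$, because a
component of $H$ that avoids $A$ is a component of $H-A$. There are at most
$(|A|+1)^w$ labelings.
\end{proof}

For the width $w=O(k+\gamma)$ used in~\cite{RST}, this gives tables of size
$\gamma^{O(k)}\cdot\gamma^{O(\gamma)}\cdot n^{O(1)}$, within the bound of their
Theorem~3.1.

\section{Conclusions and open problems}\label{sec:concl}

Single-exponential tables on surfaces require only that each middle set be
connected from the outside. One decomposition, computed from the abstract graph,
works for all of its embeddings. The curves supplied by surface cut and region
decompositions remain useful when the problem itself is topological, as
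in~\cite{CM}.

Since Section~\ref{sec:anchored} applies to all graphs, Theorem~\ref{thm:main}
has an analogue in every class where a bound like that of Lemma~\ref{lem:count}
holds. Excluding an arbitrary minor is not enough for this. If $J$ is a large
grid, $S$ is spread widely in its interior, and $Q$ is a star with leaf set $S$,
then $J\cup Q$ has no $K_6$ minor, yet $J$ realizes every pairing of $S$. It
would be interesting to know whether a single-exponential bound holds, with an
equally short proof, when $J\cup Q$ excludes a fixed apex graph as a minor.

\begin{thebibliography}{99}\small

\bibitem{BCKN} H.~L. Bodlaender, M.~Cygan, S.~Kratsch, and J.~Nederlof.
Deterministic single exponential time algorithms for connectivity problems
parameterized by treewidth. \emph{Information and Computation}, 243:86--111, 2015.

\bibitem{Bon} P.~Bonsma. Surface split decompositions and subgraph isomorphism in
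graphs on surfaces. In \emph{Proc.\ STACS}, 2012. arXiv:1109.4554.

\bibitem{CM} V.~Cohen-Addad and A.~de Mesmay. A fixed parameter tractable
approximation scheme for the optimal cut graph of a surface. In \emph{Proc.\
ESA}, 2015. arXiv:1507.01688.

\bibitem{Cou} B.~Courcelle. The monadic second-order logic of graphs.~I.
Recognizable sets of finite graphs. \emph{Information and Computation},
85:12--75, 1990.

\bibitem{CNP} M.~Cygan, J.~Nederlof, M.~Pilipczuk, M.~Pilipczuk, J.~M.~M. van
Rooij, and J.~O. Wojtaszczyk. Solving connectivity problems parameterized by
treewidth in single exponential time. In \emph{Proc.\ FOCS}, 2011.

\bibitem{DFT} F.~Dorn, F.~V. Fomin, and D.~M. Thilikos. Fast subexponential
algorithm for non-local problems on graphs of bounded genus. In \emph{Proc.\
SWAT}, 2006.

\bibitem{DPBF} F.~Dorn, E.~Penninkx, H.~L. Bodlaender, and F.~V. Fomin. Efficient
exact algorithms on planar graphs: exploiting sphere cut decompositions.
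\emph{Algorithmica}, 58:790--810, 2010.

\bibitem{Epp} D.~Eppstein. Dynamic generators of topologically embedded graphs.
In \emph{Proc.\ SODA}, 2003.

\bibitem{FFT} F.~V. Fomin, P.~Fraigniaud, and D.~M. Thilikos. The price of
connectedness in expansions. Technical report, Universitat Polit\`ecnica de
Catalunya, 2004.

\bibitem{FN} P.~Fraigniaud and N.~Nisse. Connected treewidth and connected graph
searching. In \emph{Proc.\ LATIN}, 2006.

\bibitem{Ink} T.~Inkmann. \emph{Tree-based decompositions of graphs on surfaces
and applications to the Traveling Salesman Problem}. PhD thesis, Georgia
Institute of Technology, 2007.

\bibitem{Kor} T.~Korhonen. A single-exponential time 2-approximation algorithm
for treewidth. In \emph{Proc.\ FOCS}, 2021.

\bibitem{MPW} D.~Marx, Mi.~Pilipczuk, and K.~W\k{e}grzycki. Weighted treewidth on
minor-free graphs: combinatorics and approximation. arXiv:2612.17200, 2026.

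\bibitem{MT} B.~Mohar and C.~Thomassen. \emph{Graphs on Surfaces}. Johns Hopkins
University Press, 2001.

\bibitem{RS} N.~Robertson and P.~D. Seymour. Graph minors.~X. Obstructions to
tree-decomposition. \emph{Journal of Combinatorial Theory, Series B},
52:153--190, 1991.

\bibitem{RSTenum} J.~Ru\'e, I.~Sau, and D.~M. Thilikos. Asymptotic enumeration of
non-crossing partitions on surfaces. arXiv:1104.2477, 2011.

\bibitem{RST} J.~Ru\'e, I.~Sau, and D.~M. Thilikos. Dynamic programming for
graphs on surfaces. \emph{ACM Transactions on Algorithms}, 10(2), 2014. Statement
numbers refer to arXiv:1104.2486.

\bibitem{ST} P.~D. Seymour and R.~Thomas. Call routing and the ratcatcher.
\emph{Combinatorica}, 14:217--241, 1994.

\end{thebibliography}

\end{document}
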